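\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\title{On free sets of set mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ assign to each proper subset $A$ of an $n$-element set an element $f(A)\notin A$. A set $Y$ is free if $f(A)\notin Y$ for all $A\subseteq Y$. Let $h(n)$ be the largest integer such that every such $f$ has a free set of that size. The problem of estimating $h(n)$ is due to Erd\H{o}s and Hajnal, and in 1971 Erd\H{o}s and Spencer determined it up to an additive error $O(\log\log n)$. We prove that the least $n$ that forces a free set of size $k$ is $(1+o(1))k2^{k-2}$. It follows that
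$$h(n)=\lfloor \log_2 n-\log_2\log_2 n\rfloor+2$$
for all $n$ outside a set of density zero, and that this formula is off by at most one for every large $n$. We also show that if $n=(1+o(1))k2^{k-1}$, then at least a fraction $\prod_{i\geq 1}(1-2^{-i})-o(1)\approx 0.289$ of all $k$-sets are free, and that this constant is best possible.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $n$ elements. An {\it $\ell$-mapping} on $X$ is a function $f$ that assigns to every $A\subseteq X$ a set $f(A)\subseteq X\setminus A$ of at most $\ell$ elements. A set $Y\subseteq X$ is {\it free} if $f(A)\cap Y=\emptyset$ for all $A\subseteq Y$. Let $N(k,\ell)$ be the least $n$ for which every $\ell$-mapping on $n$ points has a free set of size $k$. Restricting a mapping to a subset shows that the same then holds for all larger $n$. Let $h(n)$ be the largest $k$ with $N(k,1)\leq n$. Enlarging the sets $f(A)$ creates no new free sets, so $h(n)$ does not change if, as is customary, $f(A)$ is required to be a single element for all $A\neq X$.

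Free sets of such mappings were first considered by Erd\H{o}s and Hajnal \cite{EH58}. For the version in which $f$ is defined only on sets of one fixed size, see Spencer \cite{Sp}, Conlon, Fox, and Sudakov \cite{CFS}, and Gishboliner, Jin, and Sudakov \cite{GJS}. Here we deal with the problem of Erd\H{o}s and Hajnal in which all subsets take part. Erd\H{o}s and Spencer \cite{ES} proved that
\begin{equation}\label{es}
\log n-(1+o(1))\log\log n< h(n)< \log n+(3+o(1))\log\log n,
\end{equation}
where all logarithms are binary. We are not aware of any later improvement. Our main result closes the gap.

\begin{theorem}\label{main}
For all integers $k\geq 2$ and $\ell\geq 1$,
$$N(k,\ell)=\left(1+O(k^{-1/3})\right)\ell\, k\, 2^{k-2}.$$
Consequently, $h(n)$ differs from $\lfloor \log n-\log\log n\rfloor+2$ by at most one for all large $n$, and is equal to it for all $n$ outside a set of density zero.
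\end{theorem}

We start with the upper bound on $N(k,\ell)$, which comes from counting free sets. For $\lambda\geq 0$ put
$$\Phi(\lambda)=\prod_{i=1}^{\infty}\max\{0,\,1-\lambda 2^{-i}\}.$$
Thus $\Phi(\lambda)>0$ exactly when $\lambda<2$, and $\Phi(1)=0.2887\ldots$ is the limiting probability that a random square matrix over $\F_2$ is invertible.

\begin{theorem}\label{count}
Let $k\geq 2$ and suppose that $\lambda=\ell k2^{k-1}/n\leq 2$. For every $\ell$-mapping on $n$ points, the fraction of $k$-sets that are free is at least $\Phi(\lambda)-O(k^{-1/3})$.
\end{theorem}

The matching construction is based on the coloring used by Alon, Axenovich, and Goldwasser \cite{AAG} to study hypercube statistics; see also Ellis, Ivan, and Leader \cite{EIL} for a related use of binary linear algebra. In \cite{AAG} a vertex $x$ of the hypercube is colored by its syndrome $Bx$ with respect to a binary matrix $B$, and the colors seen in a subcube are governed by the rank of the corresponding columns. We let the syndrome of $A$ name the column of $f(A)$, so that dependent columns prevent a set from being free.

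\begin{theorem}\label{construction}
Let $k$ be sufficiently large, let $m=\lfloor k/2\rfloor-\lceil k^{2/3}\rceil$, and let $\ell\geq 1$ and $k-1\leq d\leq 2k$. Let $X$ be the set of column indices of a binary matrix in which each vector of $\F_2^d$ occurs as a column exactly $\ell m$ times. Then there is an $\ell$-mapping on $X$ such that the columns indexed by any free $k$-set are linearly independent.

In particular, for $d=k-1$ there is no free $k$-set. For $d=k+j$ with $j\geq 0$ fixed, we have $\ell k2^{k-1}/|X|=2^{-j}+o(1)$, and the fraction of free $k$-sets is at most $\Phi(2^{-j})+o(1)$.
\end{theorem}

So Theorem \ref{count} is asymptotically tight at each of $\lambda=2,1,\frac12,\frac14,\ldots$.

\medskip
\noindent
{\bf Remark.} In its simplest form the construction takes $X=\F_2^d\setminus\{0\}$ and lets $f(A)$ be the sum of the vectors in $A$, whenever this lies in $X\setminus A$. This already gives $h(n)\leq\lceil\log(n+1)\rceil$. It is wasteful, because a zero-sum set $Z$ is caught by each of its $|Z|$ subsets of size $|Z|-1$, while one would do. A typical zero-sum subset of a $k$-set has about $k/2$ elements. We therefore repeat every column almost $k/2$ times, and let these subsets share the task of guessing which copy is missing. For this we use the folklore modular strategy for hat guessing, see for example \cite{BHKL}. Short zero-sum sets have too few subsets for the strategy to work, and they are caught by a separate random rule.

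\medskip
Section \ref{sec:proofs} contains the proofs of the three theorems. In Section \ref{sec:values} the same methods are applied to the number of values that a mapping takes on the subsets of a $k$-set. Some open questions are collected in Section \ref{sec:conclusion}. All implied constants are absolute, and we assume in the proofs that $k$ is sufficiently large.

\section{Proofs of the main results}\label{sec:proofs}

Put
$$t=\lceil\log k\rceil,\qquad r=\lfloor k/2+k^{3/5}\rfloor .$$
By Hoeffding's inequality, a uniformly random subset of a set of at most $k$ elements has size at least $r$ with probability at most $e^{-k^{1/5}}$.

Inequality (\ref{growth}) in the next proof is a form of the Moon--Moser inequality for hypergraphs, due to de Caen \cite{dC}. We need it for edges of different sizes, and only over the last $t$ steps.

\begin{lemma}\label{mm}
Let $\cE$ be a family of subsets of a finite set $X$, each of size at most $r$. Let $x_1,\ldots,x_k$ be independent uniformly random elements of $X$, and let $q_s$ be the probability that $\{x_1,\ldots,x_s\}$ contains no member of $\cE$. If $1-q_{k-t}\leq\lambda 2^{-t}$, then $q_k\geq\Phi(\lambda)-O(k^{-1/3})$.
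\end{lemma}

\begin{proof}
We may assume that $\lambda<2$. Call a sequence {\it clean} if the set of its terms contains no member of $\cE$. When $q_{s-1}>0$, write $p_s=1-q_s/q_{s-1}$.

Let $r\leq s<k$ and suppose that $q_s>0$. Let $D$ be the number of indices whose deletion from $(x_1,\ldots,x_{s+1})$ leaves a clean sequence. By symmetry, $\E D=(s+1)q_s$. If the whole sequence is clean, then $D=s+1$. If not, then some set of at most $r$ indices carries a member of $\cE$, and deleting any other index leaves that member in place, so $D\leq r$. The sequences that are not clean thus contribute exactly $(s+1)(q_s-q_{s+1})$ to $\E D$, and we obtain
\begin{align}
(s+1)(q_s-q_{s+1})&\leq r(1-q_{s+1}),\label{first}\\
\E[D(D-1)]&\leq (s+1)s\,q_{s+1}+(r-1)(s+1)(q_s-q_{s+1}).\label{second}
\end{align}

Let $\psi$ be the conditional probability that $(x_1,\ldots,x_s)$ is clean, given $x_1,\ldots,x_{s-1}$. Then $\E\psi=q_s$, and $\psi$ vanishes outside an event of probability $q_{s-1}$. By symmetry and the Cauchy--Schwarz inequality,
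$$\E[D(D-1)]=(s+1)s\,\E\psi^2\geq (s+1)s\,\frac{q_s^2}{q_{s-1}}.$$
Comparing this with (\ref{second}) and dividing by $(s+1)s\,q_s$ gives $1-p_s\leq 1-p_{s+1}+\frac{r-1}{s}p_{s+1}$, that is,
\begin{equation}\label{growth}
p_{s+1}\leq\frac{s}{s-r+1}\,p_s.
\end{equation}

Now $q_{k-t-1}\geq q_{k-t}\geq 1-2/k$. Hence (\ref{first}), with $s+1=k-t$, yields
$$p_{k-t}\leq\frac{r}{k-t}\cdot\frac{\lambda2^{-t}}{1-2/k}=\left(1+O(k^{-2/5})\right)\lambda 2^{-t-1}.$$
For $k-t\leq s<k$ the factor in (\ref{growth}) is at most $2(1+O(k^{-2/5}))$. Applying (\ref{growth}) $t$ times, we find an $\eta\geq 0$ with $\eta=O(k^{-2/5}\log k)=O(k^{-1/3})$ such that
$$p_{k+1-i}\leq(1+\eta)\lambda2^{-i}\qquad\text{for } i=t,t-1,\ldots,1.$$
Each application is legitimate: for $i\geq 2$ the right hand side is less than $1$, so $q_{k+1-i}>0$.

If $a_i,b_i\in[0,1]$ and $a_i\geq b_i-e_i$ with $e_i\geq0$, then $\prod a_i\geq\prod b_i-\sum e_i$. Therefore
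$$q_k=q_{k-t}\prod_{i=1}^{t}(1-p_{k+1-i})\geq\prod_{i=1}^{t}(1-\lambda2^{-i})-2\eta-\frac2k\geq\Phi(\lambda)-O(k^{-1/3}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $f$ be an $\ell$-mapping on $X$, where $|X|=n$. Call $A\cup\{y\}$ an {\it edge} if $y\in f(A)$. A set is free if and only if it contains no edge. Let $\cE$ be the family of edges of size at most $r$, and let $x_1,\ldots,x_k$ and $q_s$ be as in Lemma \ref{mm}.

If $\{x_1,\ldots,x_s\}$ contains an edge of size $a+1$, then there are a set $I\subseteq\{1,\ldots,s\}$ of size $a$ and an index $i\in\{1,\ldots,s\}\setminus I$ with $x_i\in f(\{x_j:j\in I\})$. For a given pair $(I,i)$ this has probability at most $\ell/n$, and there are $s2^{s-1}$ pairs in all. Thus
$$1-q_{k-t}\leq (k-t)2^{k-t-1}\ell/n\leq\lambda2^{-t},$$
and the lemma gives $q_k\geq\Phi(\lambda)-O(k^{-1/3})$.

For $s=k$, at most $k2^{k-1}e^{-k^{1/5}}$ of the pairs have $|I|\geq r$. So $\{x_1,\ldots,x_k\}$ contains an edge outside $\cE$ with probability at most $\lambda e^{-k^{1/5}}$. Two of the $x_i$ coincide with probability at most $k^2/n\leq k2^{2-k}$. Hence, with probability at least $\Phi(\lambda)-O(k^{-1/3})$, the $x_i$ are distinct and form a free set. Conditioned on being distinct they form a uniformly random $k$-set, and the theorem follows.
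\end{proof}

\begin{proof}[Proof of Theorem \ref{construction}]
Put $u=\lceil k^{2/3}\rceil$, so that $m=\lfloor k/2\rfloor-u>u+1$. We first treat $\ell=1$. Identify $X$ with $\F_2^d\times\Z_m$, where the first coordinate of an element is its column. We call the second coordinate its {\it tag}. For $A\subseteq X$, let $\sigma(A)\in\F_2^d$ be the sum of the columns of its elements, that is, its syndrome. Let $\tau(A)\in\Z_m$ be the sum of their tags.

A {\it team} is a set $L\subseteq\F_2^d$ of more than $m$ vectors whose sum is zero. A set $A\subseteq X$ {\it belongs} to $L$ if the columns of its elements, together with $\sigma(A)$, are $|A|+1$ distinct vectors and form the set $L$. Each set belongs to at most one team, and a set that belongs to a team has at least $m$ elements.

Make the following choices uniformly and independently. For each team $L$ choose an injection $\pi_L:\Z_m\to L$. For each $A\subseteq X$ with $|A|\geq u$ choose a subset $W_A\subseteq A$ of size $|A|-u$ and a residue $a_A\in\Z_m$. Call $A$ {\it committed} if it belongs to a team $L$ and $\sigma(A)$ lies in the image of $\pi_L$. For $|A|\geq u$ define
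$$g(A)=\begin{cases}
\big(\sigma(A),\ \pi_L^{-1}(\sigma(A))-\tau(A)\big)&\text{if $A$ is committed and belongs to $L$,}\\[2pt]
\big(\sigma(W_A),\ a_A\big)&\text{if $A$ is not committed.}
\end{cases}$$
Let $f(A)=\{g(A)\}\setminus A$ if $|A|\geq u$, and $f(A)=\emptyset$ otherwise. This is a $1$-mapping.

Fix a $k$-set $Y\subseteq X$ whose columns are linearly dependent. We bound the probability that $Y$ is free. Let $Z$ be a smallest nonempty subset of $Y$ with $\sigma(Z)=0$, and put $z=|Z|$. Note that if $z\geq3$, then the elements of $Y$ have distinct columns.

\medskip
\noindent Case 1. $z>m$.

The columns of $Z$ form a team $L$. Let $y$ be the element of $Z$ whose column is $\pi_L(\tau(Z))$, and let $A=Z\setminus\{y\}$. Since $\sigma(Z)=0$, the vector $\sigma(A)$ is the column of $y$. Thus $A$ belongs to $L$ and is committed, and
$$g(A)=\big(\sigma(A),\ \tau(Z)-\tau(A)\big)=y.$$
So $Y$ is not free, whatever the random choices were.

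\medskip
\noindent Case 2. $z\leq m$.

Fix $y\in Z$ and consider the family
$$\cA=\big\{(Z\setminus\{y\})\cup S:\ S\subseteq Y\setminus Z,\ |S|=u\big\}.$$
It consists of $\binom{k-z}{u}$ subsets of $Y\setminus\{y\}$, each of size $z-1+u$. For $A\in\cA$, let $E_A$ be the event that $A$ is not committed, $W_A=Z\setminus\{y\}$, and $a_A$ is the tag of $y$. If $E_A$ occurs, then $g(A)=y$ and $Y$ is not free. A team has at least $m+1$ elements, so $A$ fails to be committed with probability at least $1/(m+1)$. Hence
$$\Pr[E_A]\geq\frac{1}{(m+1)m}\binom{z-1+u}{u}^{-1}\geq\frac1{k^2}\binom{z-1+u}{u}^{-1}.$$

At most $k$ members of $\cA$ belong to any one team. Indeed, if $z\leq2$, then the members of $\cA$ have at most $u+1<m$ elements and belong to no team. If $z\geq 3$, then the columns in $Y$ are distinct. A member $A$ belonging to $L$ is then determined by the vector $\sigma(A)\in L$, and $|L|=z+u\leq k$.

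We can therefore pick at least $|\cA|/k$ members of $\cA$, no two of which belong to the same team. Their events $E_A$ depend on disjoint sets of random choices, and so are independent. Since $k-z\geq k/2+u$ and $z-1+u\leq k/2$, we have
$$\binom{k-z}{u}\Big/\binom{z-1+u}{u}=\prod_{i=0}^{u-1}\frac{k-z-i}{z-1+u-i}\geq\left(1+\frac{2u}{k}\right)^{u}\geq e^{u^2/k}\geq e^{k^{1/3}}.$$
It follows that $Y$ is free with probability at most $\exp\big(-k^{-3}e^{k^{1/3}}\big)$.

\medskip
As $|X|\leq k4^k\leq e^{2k}$, there are at most $e^{2k^2}$ sets $Y$. By the union bound, for some outcome of the random choices no $k$-set with dependent columns is free. Fix the resulting $f$.

For general $\ell$, use the ground set $X\times\{1,\ldots,\ell\}$, where $(x,i)$ has the same column as $x$. Define an $\ell$-mapping $F$ on it as follows. For singletons let
$$F(\{(x,i)\})=\{(x,i'):i'\neq i\}.$$
For any other set $A$, with projection $A'$ to $X$, let $F(A)=f(A')\times\{1,\ldots,\ell\}$. A free set of $F$ projects injectively to $X$. Since $f$ is empty on singletons, its projection is free for $f$. So $F$ has the required property.

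It remains to check the last two assertions. For $d=k-1$, any $k$ columns are dependent. For $d=k+j$ the ground set has $\ell m2^{k+j}=(1+o(1))\ell k2^{k+j-1}$ elements. The columns of $k$ independent uniformly random elements are linearly independent with probability
$$\prod_{i=0}^{k-1}(1-2^{i-d})=\prod_{i=j+1}^{j+k}(1-2^{-i})=\Phi(2^{-j})+o(1).$$
These elements are distinct with probability $1-o(1)$, so the same estimate holds for a random $k$-set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{construction} with $d=k-1$ gives
$$N(k,\ell)>\ell m2^{k-1}=\left(1-O(k^{-1/3})\right)\ell k2^{k-2}.$$
In the other direction, $\Phi(\lambda)\geq(1-\lambda/2)\Phi(1)$ for $\lambda\leq2$. So by Theorem \ref{count} there is an absolute constant $K$ such that a free $k$-set exists whenever $\ell k2^{k-1}/n\leq2-Kk^{-1/3}$. This proves the estimate for $N(k,\ell)$.

Let $G(x)=\log x-\log\log x+2$, which is increasing for large $x$. The estimate gives $G(N(k,1))=k+o(1)$. If $h(n)=k$, then $N(k,1)\leq n<N(k+1,1)$, and hence
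$$k-o(1)\leq G(n)\leq k+1+o(1).$$
Thus $|h(n)-\lfloor G(n)\rfloor|\leq1$ for large $n$. Moreover, $h(n)=\lfloor G(n)\rfloor$ unless, for some $k$, the number $n$ lies between $N(k,1)$ and the solution of $G(x)=k$. Both of these are $(1+o(1))k2^{k-2}$. The exceptional $n$ therefore lie in intervals of length $o(k2^k)$ around the points $k2^{k-2}$, and the union of these intervals has density zero.
\end{proof}

\section{The number of values of a set mapping}\label{sec:values}

Color the subsets of $X$, and say that $Y$ {\it misses} a color if no subset of $Y$ has that color. Strengthening a conjecture of Erd\H{o}s and Gy\'arf\'as, Alon showed that if $|X|=2^k$ and there are $2^k$ colors, then some $k$-set misses a positive constant fraction of the colors; this is reported in \cite{Bl}. Lemma \ref{mm} gives the optimal constant for the average $k$-set.

\begin{theorem}\label{values}
Let $|X|\geq k^3$, and let $\lambda=2^k/M\leq 2$. In every coloring of the subsets of $X$ with $M$ colors, a uniformly random $k$-set misses on average at least $(\Phi(\lambda)-O(k^{-1/3}))M$ colors. If $M$ is a power of $2$, then there is a coloring for which this average is at most $(\Phi(\lambda)+o(1))M$.
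\end{theorem}

\begin{proof}
Let $x_1,\ldots,x_k$ be independent uniformly random elements of $X$. For a color $c$, let $\cE_c$ be the family of sets of color $c$ and size at most $r$. Define $\lambda_c$ so that $\{x_1,\ldots,x_{k-t}\}$ contains a member of $\cE_c$ with probability $\lambda_c2^{-t}$. This set has at most $2^{k-t}$ subsets, so the average of the numbers $\lambda_c$ is at most $\lambda$.

The function $\Phi$ is convex and non-increasing, being a limit of products of nonnegative, convex, non-increasing functions. By Lemma \ref{mm} and Jensen's inequality, the expected number of colors $c$ for which $\{x_1,\ldots,x_k\}$ contains no member of $\cE_c$ is at least $(\Phi(\lambda)-O(k^{-1/3}))M$. Subsets of size greater than $r$ supply at most $2^ke^{-k^{1/5}}\leq 2Me^{-k^{1/5}}$ further colors. Two of the $x_i$ coincide with probability at most $1/k$. This proves the first statement.

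For the second, take $\F_M$ as the set of colors. Assign to the elements of $X$ independent uniformly random vectors in $\F_M^2$, and let $(\sigma_1(A),\sigma_2(A))$ be the sum of the vectors over $A$. Color $A$ by $\sigma_2(A)/\sigma_1(A)$ if $\sigma_1(A)\neq0$, and arbitrarily otherwise.

Fix a $k$-set $Y$ and a color $c$. The map $A\mapsto\sigma_2(A)-c\,\sigma_1(A)$ is a uniformly random $\F_2$-linear map from $\F_2^Y$ to $\F_M$. It is injective with probability $\prod_{i=1}^{k}(1-\lambda2^{-i})=\Phi(\lambda)+o(1)$. A nonempty set $A$ in its kernel has color $c$ unless $\sigma_1(A)=\sigma_2(A)=0$. The probability that $Y$ has a nonempty subset on which both sums vanish is at most $2^k/M^2=o(1)$. So $Y$ misses $c$ with probability at most $\Phi(\lambda)+o(1)$. Averaging over $Y$ and $c$ shows that a suitable assignment exists.
\end{proof}

In particular, for large $k$ and $|X|=M=2^k$, some $k$-set sees fewer than $0.712\cdot2^k$ colors.

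Erd\H{o}s and Hajnal \cite{EH68} defined $H(n)$ as the least integer for which there is a map $f$ from the proper subsets of an $n$-set $X$ to $X$, with $f(A)\notin A$, that takes all $n$ values on the subsets of every set of size at least $H(n)$. They proved that $H(n)>\log n$, and remarked that they could not prove $H(n)>\log n+1$; see also Gy\'arf\'as \cite{Gy}. For large $n$ that are powers of $2$, this inequality can be deduced from Alon's result. We obtain the following for all $n$.

\begin{corollary}
$H(n)\geq\log n+2-o(1)$.
\end{corollary}

\begin{proof}
Fix $0<\varepsilon<1$, and let $k$ be the largest integer with $2^k\leq(2-\varepsilon)n$. View $f$ as a coloring with $M=n$ colors. For large $n$, Theorem \ref{values} gives a $k$-set $Y$ that misses more than $k$ values. One of them, say $y$, lies outside $Y$. No set containing $y$ is mapped to $y$, so $Y\cup\{y\}$ misses $y$ as well. Hence $H(n)\geq k+2>\log((2-\varepsilon)n)+1$.
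\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We determined $N(k,\ell)$ asymptotically, and with it the exact value of $h(n)$ for almost all $n$. When $n$ is very close to a number of the form $k2^{k-2}$, our bounds leave the two possibilities $k-1$ and $k$. Deciding between them requires the next term in $N(k,1)$.

\medskip
\noindent
{\bf Question.} How large is $|N(k,1)/2^{k-2}-k|$? Is it bounded?

\medskip
Theorem \ref{main} gives the bound $O(k^{2/3})$. The exponent can be lowered by choosing $r$ and $u$ more carefully, but both of our arguments need these parameters to differ from $k/2$ and $0$, respectively, by more than $\sqrt k$.

The bound $\Phi(\lambda)$ in Theorem \ref{count} is attained when $\lambda$ is a power of $2$. We do not know the least possible fraction of free $k$-sets for the intermediate values of $\lambda$.

Finally, Theorem \ref{values} is sharp for the average $k$-set, but it need not be sharp for the worst one. Suppose that $|X|=M=2^k$. In a uniformly random coloring, with high probability every $k$-set misses a fraction $1/e+o(1)$ of the colors, by the bounded differences inequality and a union bound. So the largest fraction that some $k$-set is guaranteed to miss lies asymptotically between $\Phi(1)\approx0.289$ and $1/e\approx0.368$. Its value remains open.

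\begin{thebibliography}{99}

\bibitem{AAG} N. Alon, M. Axenovich, and J. Goldwasser, On hypercube statistics, arXiv preprint, October 2024.

\bibitem{Bl} T. F. Bloom, Erd\H{o}s Problem \#624, \url{https://www.erdosproblems.com/624}.

\bibitem{BHKL} S. Butler, M. T. Hajiaghayi, R. D. Kleinberg, and T. Leighton, Hat guessing games, {\it SIAM J. Discrete Math.} 22 (2008), 592--605.

\bibitem{dC} D. de Caen, Extension of a theorem of Moon and Moser on complete subgraphs, {\it Ars Combin.} 16 (1983), 5--10.

\bibitem{CFS} D. Conlon, J. Fox, and B. Sudakov, Short proofs of some extremal results II, {\it J. Combin. Theory Ser. B} 121 (2016), 173--196.

\bibitem{EIL} D. Ellis, M.-R. Ivan, and I. Leader, Tur\'an densities for daisies and hypercubes, {\it Bull. London Math. Soc.} (2024), arXiv:2401.16289.

\bibitem{EH58} P. Erd\H{o}s and A. Hajnal, On the structure of set-mappings, {\it Acta Math. Acad. Sci. Hungar.} 9 (1958), 111--131.

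\bibitem{EH68} P. Erd\H{o}s and A. Hajnal, On a combinatorial problem (in Hungarian), {\it Mat. Lapok} 19 (1968), 345--348.

\bibitem{ES} P. Erd\H{o}s and J. Spencer, On a problem of Erd\H{o}s and Hajnal (in Hungarian), {\it Mat. Lapok} 22 (1971), 1--2.

\bibitem{GJS} L. Gishboliner, Z. Jin, and B. Sudakov, Set mappings for general graphs, arXiv:2601.00766.

\bibitem{Gy} A. Gy\'arf\'as, Problems and memories, arXiv:1307.1768.

\bibitem{Sp} J. Spencer, Tur\'an's theorem for $k$-graphs, {\it Discrete Math.} 2 (1972), 183--186.

\end{thebibliography}

\end{document}
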